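\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\h}{\mathfrak h}
\newcommand{\aaa}{\mathbf a}
\newcommand{\PW}{{}^P\!W}
\newcommand{\RR}{\mathscr R}
\newcommand{\PP}{\mathscr P}
\newcommand{\pP}{\mathsf P}
\newcommand{\one}{\mathsf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
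\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Self-extensions for anti-spherical Hecke categories]{Self-extensions and Schur--Weyl duality\\ for anti-spherical Hecke categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the generalised Kleshchev--Martin conjecture for the full anti-spherical Hecke categories of all finite Coxeter groups in characteristic zero. We also show that, over every field, the conjecture fails for a Bruhat truncation.
\end{abstract}

\maketitle

\section{Introduction}

The anti-spherical Hecke category of a parabolic Coxeter system $(W,P)$ categorifies the module $\Ind_P^W(\sgn)$ together with its Kazhdan--Lusztig basis \cite{EW16,LW}. It gives rise to a quasi-hereditary algebra $\mathcal H_{(W,P)}$. For a Weyl group over $\C$, this algebra describes the principal block of parabolic category $\mathcal O$. It is then a cover of the symmetric algebra of endomorphisms of its projective-injective modules \cite{Irv,MS}, in the way that Schur algebras cover symmetric groups. For $(W,P)=(S_{m+n},S_m\times S_n)$ the symmetric algebra is the Khovanov arc algebra $H^m_n$, and its cover is the extended arc algebra $K^m_n$ \cite{BS1,BDHS}.

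Simple modules for a quasi-hereditary algebra have no self-extensions, but they can acquire them under a Schur functor. The Kleshchev--Martin conjecture is the assertion that this does not happen for symmetric groups in odd characteristic; see \cite{KS,GKM,Mor}. Bowman, De Visscher, Dell'Arciprete, Hazi, Muth and Stroppel \cite{arc} proved the analogue for arc algebras: $H^m_n$ has a loop in its Ext-quiver precisely when $K^m_n$ fails to be $0$-faithful in the sense of Rouquier, that is, when $m=n$.

They went on to conjecture the same for every $(W,P)$. Truncate $\mathcal H_{(W,P)}$ to a Bruhat interval $\{y\leq w\}$, and suppose that the result covers a symmetric subalgebra cut out by $\{x<y\leq w\}$. Their \emph{generalised Kleshchev--Martin conjecture} says that this subalgebra is loop-free if and only if the cover is $i$-faithful for some $i\geq0$, or equivalently is $0$-faithful. The evidence in \cite{arc} comes from an explicit presentation of the arc algebras. Presentations have since been found for $(D_n,A_{n-1})$ \cite{Mil,Gri}, but we know of none for general $(W,P)$. Our main result needs no presentation.

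\begin{thmA}
Let $W$ be a finite Coxeter group, let $P$ be a standard parabolic subgroup with longest element $w_P$, and work over $\C$. Let $e$ be an idempotent such that $B=e\mathcal H_{(W,P)}e$ is symmetric and $\mathcal H_{(W,P)}$ is a cover of $B$. The following are equivalent.
\begin{enumerate}
\item[(i)] The Ext-quiver of $B$ is loop-free.
\item[(ii)] There is no loop at the vertex labelled by the longest minimal coset representative.
\item[(iii)] The cover is $0$-faithful.
\item[(iv)] No irreducible constituent of $\Ind_P^W(\sgn)$ has $\aaa$-invariant $\ell(w_P)+1$.
\end{enumerate}
\end{thmA}

The hypotheses on $e$ are those of the conjecture. For Weyl groups they are always satisfied by the idempotent of the projective-injective modules \cite{Irv,MS}. Thus Theorem A applies to the principal block of every parabolic category $\mathcal O$ of every semisimple Lie algebra. In Theorem \ref{classical} we make (iv) explicit in types $A$, $B$ and $D$, which extends the condition $m\neq n$.

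We also control the loops when they do occur. Let $\h$ be the reflection representation of $W$. The polynomial ring $\Sym(\h^*)$ maps to the centre of $B$, with $\h^*$ in degree $2$.

\begin{thmB}
Under the hypotheses of Theorem A, let $D$ be a simple $B$-module. Then $\Ext^1_B(D,D)$ is concentrated in degree $2$, and recording the action of $\h^*$ on a self-extension gives an embedding $\Ext^1_B(D,D)\hookrightarrow\h$. In particular, no vertex carries more than $\dim\h$ loops, and $B/B\h^*$ is always loop-free.
\end{thmB}

The substantial implication in Theorem A is (iv)$\Rightarrow$(i). By Theorem B, a loop at $D$ gives a non-zero vector $c\in\h$. The module $D$ itself gives a non-zero polynomial $p(D)$ of degree $\ell(w_P)$. Under (iv), a trace argument shows that the product $c\cdot p(D)$ is annihilated by so many Kazhdan--Lusztig basis elements that it must vanish. This is impossible in a polynomial ring.

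The conjecture allows arbitrary truncations, and in that generality it is false.

\begin{thmC}
Let $\Bbbk$ be any field and $(W,P)=(S_5,S_2\times S_3)$. There exist $x<w$ for which the subalgebra in the generalised Kleshchev--Martin conjecture is symmetric and loop-free, while the quasi-hereditary algebra is a cover of it which is not $0$-faithful.
\end{thmC}

Several ingredients are borrowed. The use of traces to exclude loops is due to Lenzing \cite{Len}; see also \cite{ILP}. The polynomials $p(D)$ are versions of Joseph's Goldie rank polynomials \cite{Jos}. Links between the $\aaa$-function and homological invariants of category $\mathcal O$ go back to Mazorchuk \cite{Maz}. Proposition \ref{cocentre} builds on the trace of the Hecke category \cite{EL}, and is an algebraic analogue of Kato's theorem that the homology of a Springer fibre is generated by its top degree \cite{Kat}.

The paper is structured as follows. Sections 2 and 3 recall what we need about cells and Hecke categories. Section 4 proves Theorem B, and Section 5 proves Theorem A. Section 6 treats the classical types. Section 7 proves Theorem C and records which parts of the conjecture we leave undecided.

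\section{Cells, the $\aaa$-function, and Kazhdan--Lusztig polynomials}

Until Section 7 we fix a finite Coxeter system $(W,S)$, with longest element $w_0$, and a standard parabolic subgroup $P$. Let $\PW$ be the set of minimal length representatives of the cosets $Pw$. We set
$$r=\ell(w_P),\qquad \omega=w_Pw_0,$$
so that $\omega$ is the longest element of $\PW$. Let $\h$ be the complexified geometric representation, with simple roots $\alpha_s\in\h^*$ and simple coroots $\alpha_s^\vee\in\h$. We regard $\Sym(\h)$ as the ring of polynomial functions on $\h^*$, with the right action $(f\cdot w)(z)=f(wz)$.

We normalise the Kazhdan--Lusztig polynomials so that $h_{x,y}\in v\mathbb N[v]$ for $x<y$, and write $\mu(x,y)$ for the coefficient of $v$. The Kazhdan--Lusztig basis at $v=1$ is denoted by $\{C_w\}\subset\C W$, so that $C_s=1+s$. Let $\aaa$ be Lusztig's function on $W$, and put
$$\aaa^*(w)=\aaa(ww_0).$$
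We also write $\aaa(E)$ for the $\aaa$-invariant of an irreducible representation $E$. Thus the trivial representation has $\aaa$-invariant $0$ and the sign representation has $\aaa$-invariant $\ell(w_0)$.

The following facts are standard. See \cite{KL}, \cite[Chapters 11, 14, 15, 20, 21]{Lus03} and, for (K4), \cite[Section 6.5]{GP}. The positivity used in \cite[Chapter 15]{Lus03} holds for all $W$ by \cite{EW14}.
\begin{enumerate}
\item[(K1)] If $C_u$ occurs in $C_xC_y$, then $\aaa^*(u)\leq\min\{\aaa^*(x),\aaa^*(y)\}$. Also $\aaa^*(w^{-1})=\aaa^*(w)$.
\item[(K2)] We have $\aaa^*(x)\geq r$ for $x\in\PW$. The set
$$\RR=\{x\in\PW\mid\aaa^*(x)=r\}$$
is the right cell of $\omega$.
\item[(K3)] The span $I_m$ of $\{C_w\mid\aaa^*(w)\leq m\}$ is the sum of the Wedderburn components of $\C W$ which correspond to the representations $E$ with $\aaa(E)\leq m$.
\item[(K4)] If $E$ occurs in $\Sym^m(\h)$, then $\aaa(E)\leq m$.
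\item[(K5)] The $\aaa$-function and the left descent set are constant on right cells. Each right cell contains an element $d$, its Duflo involution, such that the lowest term of $h_{1,d}$ is $v^{\aaa(d)}$.
\end{enumerate}

\begin{lem}\label{kill}
If $f\in\Sym^m(\h)$ and $f\cdot C_w=0$ whenever $\aaa^*(w)\leq m$, then $f=0$.
\end{lem}

\begin{proof}
By (K3) and (K4), the identity element of $I_m$ acts as the identity on $\Sym^m(\h)$.
\end{proof}

Let $\mathcal N=\sgn\otimes_{\C P}\C W$ be the anti-spherical module. The element $1\otimes C_x$ is zero for $x\notin\PW$, and the remaining elements $1\otimes C_x$ form a basis of $\mathcal N$.

\begin{lem}\label{duflo}
The module $\mathcal N$ has a constituent with $\aaa$-invariant $r+1$ if and only if $\aaa^*(x)=r+1$ for some $x\in\PW$. In this case, $x$ can be chosen so that $\mu(x,\omega)=1$.
\end{lem}

\begin{proof}
The submodule $\mathcal NI_m$ has basis $\{1\otimes C_x\mid x\in\PW,\ \aaa^*(x)\leq m\}$. By (K3), it is also the sum of the isotypic components with $\aaa(E)\leq m$. Comparing $m=r$ with $m=r+1$ gives the first claim.

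Suppose that $\aaa^*(x')=r+1$ with $x'\in\PW$, and let $d$ be the Duflo involution in the right cell of $x'w_0$. Every simple reflection of $P$ is a left descent of $x'w_0$, and hence of $d$. Therefore $x=dw_0$ lies in $\PW$, we have $\aaa^*(x)=r+1$, and $h_{1,d}=v^rh_{w_P,d}$. By (K5), $\mu(w_P,d)=1$. Finally, \cite[Corollary 3.2]{KL} gives $\mu(x,\omega)=\mu(\omega w_0,xw_0)=\mu(w_P,d)$.
\end{proof}

\section{The anti-spherical Hecke category and the Schur functor}

\subsection{The quasi-hereditary algebra}
Let $R=\Sym(\h^*)$, with $\h^*$ in degree $2$, and let $R_+$ be its augmentation ideal. Let $\mathcal S$ be the category of Soergel bimodules, with indecomposable objects $\mathsf B_w$ and with morphisms of all degrees. Take the quotient of $\mathcal S$ by the objects $\mathsf B_w$ for $w\notin\PW$ and by the left action of $R_+$. We let $A$ be the endomorphism algebra of $\bigoplus_{y\in\PW}\mathsf B_y$ in this quotient.

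This is the basic algebra of $\mathcal H_{(W,P)}$. Our statements are Morita invariant, so we work with $A$. Modules are finite-dimensional right modules, ungraded unless we say otherwise. We write $\one_y$ for the primitive idempotents, $\pP(y)=\one_yA$ for the indecomposable projectives, and $L(y)$ for their one-dimensional heads. We use the following properties, which come from Soergel's conjecture \cite{EW14} and from the light leaves basis and its branching rule \cite{EW16,LW,BHN}.

\begin{enumerate}
\item[(H1)] The graded dimension of $\one_xA\one_y$ is $\sum_un_{u,x}n_{u,y}$, where the $n_{x,y}$ are the anti-spherical Kazhdan--Lusztig polynomials. Here $n_{y,y}=1$, and $n_{x,y}=0$ unless $x\leq y$. For $x<y$, the polynomial $n_{x,y}$ lies in $v\mathbb N[v]$ and its coefficient of $v$ is $\mu(x,y)$.
\item[(H2)] The algebra $A$ is quasi-hereditary, and so has finite global dimension. It has a duality fixing the simple modules, and its standard modules satisfy $[\Delta(x):L(y)]=n_{x,y}(1)$. In particular $L(\omega)$ is both standard and costandard.
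\item[(H3)] Tensoring on the right by $X\in\mathcal S$ induces an exact functor $\theta_X$ on $A$-modules, and morphisms in $\mathcal S$ induce natural transformations. Put $\theta_w=\theta_{\mathsf B_w}$. Then $\theta_w$ is biadjoint to $\theta_{w^{-1}}$, and $\theta_y\pP(1)=\pP(y)$ for $y\in\PW$. For $x<xs$ in $\PW$ there is an exact sequence
$$0\to\Delta(x)\to\theta_s\Delta(xs)\to\Delta(xs)\to0.$$
The assignment $[\Delta(x)]\mapsto1\otimes x$ identifies the complexified Grothendieck group with $\mathcal N$. Under this identification $[\pP(y)]=1\otimes C_y$ and $[\theta_wM]=[M]C_w$.
\item[(H4)] The right action of $R$ gives a graded homomorphism from $R$ to the centre of $A$. Write $z_M$ for the action of $z\in R$ on $M$. The two dot morphisms give natural transformations $\eta:\mathrm{id}\to\theta_s$ and $\upsilon:\theta_s\to\mathrm{id}$. For $z\in\h^*$ these satisfy the barbell and polynomial forcing relations
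\begin{equation}\label{forcing}
\upsilon_M\eta_M=(\alpha_s)_M,\qquad z_{\theta_sM}=\theta_s\big((sz)_M\big)+\langle z,\alpha_s^\vee\rangle\,\eta_M\upsilon_M.
\end{equation}
\end{enumerate}

Let $\PP$ be the additive category generated by the $\pP(y)$ with $y\in\RR$. By adjunction, $[\theta_wL(x):L(y)]$ is the coefficient of $C_x$ in $C_yC_{w^{-1}}$. Hence (K1) and (K2) give the following.

\begin{lem}\label{theta}
We have $\theta_wL(x)=0$ whenever $\aaa^*(w)<\aaa^*(x)$. Every $\theta_X$ preserves $\PP$, and preserves the class of modules whose composition factors are all labelled outside $\RR$. If $\aaa^*(w)\leq r$, then $\theta_w$ sends every projective module into $\PP$.\qed
\end{lem}

\begin{lem}\label{reduce}
Let $k\in\{0,1\}$. Suppose that $\Ext^i_A(L(x),M)=0$ for all $x\notin\RR$ and all $i\leq k$ when $M=L(\omega)$. Then the same holds for every $\Delta$-filtered module $M$.
\end{lem}

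\begin{proof}
The class of modules $M$ with this vanishing property is closed under extensions and under kernels of surjections between its members. By adjunction and Lemma \ref{theta}, it is closed under each $\theta_s$. It contains $\Delta(\omega)=L(\omega)$. For each $u\neq\omega$ in $\PW$ there is an $s\in S$ with $u<us\in\PW$. The exact sequence in (H3) now shows, by descending induction, that the class contains every $\Delta(u)$.
\end{proof}

\subsection{The Schur functor}
Let $e\in A$ be an idempotent and $B=eAe$. The Schur functor $M\mapsto Me$ has the right adjoint $G=\Hom_B(Ae,-)$. Following \cite[Section 4.2]{Rou}, we call $A$ a \emph{cover} of $B$ if the unit $M\to G(Me)$ is an isomorphism for all projective $M$. The cover is \emph{$0$-faithful} if this holds for all $\Delta$-filtered $M$; equivalently, the Schur functor is fully faithful on $\Delta$-filtered modules. As for any Serre quotient, the unit at $M$ is an isomorphism if and only if
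\begin{equation}\label{closed}
\Hom_A(L,M)=0=\Ext^1_A(L,M)\quad\text{for all simple modules $L$ with $Le=0$.}
\end{equation}

From now until Section 7 we assume that $B$ is symmetric and that $A$ is a cover of $B$. We may take $e=\sum_{y\in\mathscr E}\one_y$ for some subset $\mathscr E\subseteq\PW$. The next proposition is well known for Weyl groups \cite{Irv}; for its last part compare \cite{KMMZ}.

\begin{prop}\label{cell}
We have $\mathscr E=\RR$, and the modules in $\PP$ are injective. If $\aaa^*(w)\leq r$, then $\theta_wM\in\PP$ for every $A$-module $M$.
\end{prop}

\begin{proof}
The functor $G$ preserves injectives. So $eA=G(B)$ is injective, and its socle contains $L(y)$ for every $y\in\mathscr E$. Since $eA$ is $\Delta$-filtered and $\omega\in\RR$, Lemma \ref{reduce} with $k=0$ shows that $\mathscr E\subseteq\RR$.

Fix $y\in\mathscr E$. As $\RR$ is a right cell, every $\pP(y')$ with $y'\in\RR$ is a summand of some $\theta_X\pP(y)$, and is therefore injective. These $|\RR|$ indecomposable injectives have pairwise distinct simple socles. By \eqref{closed}, the socles are labelled by elements of $\mathscr E$. Hence $\mathscr E=\RR$.

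Finally, apply $\theta_w$ to a finite projective resolution of $M$. By Lemma \ref{theta}, we obtain a finite resolution of $\theta_wM$ by modules in $\PP$. These modules are injective, so the resolution splits.
\end{proof}

The simple $B$-modules are therefore $D(y)=L(y)e$ for $y\in\RR$. Let $\mathcal K$ be the complexified Grothendieck group of $B$-modules. It is the quotient of $\mathcal N$ by the span of the $[L(x)]$ with $x\notin\RR$, and it is a $W$-module by Lemma \ref{theta}.

\section{Traces and self-extensions}

For an algebra $\Lambda$, we write $[\Lambda,\Lambda]$ for the linear span of the commutators. We use the following theorem twice.

\begin{thm}[Lenzing \cite{Len}]\label{lenzing}
If $\Lambda$ is a finite-dimensional algebra of finite global dimension, then every nilpotent element of $\Lambda$ lies in $[\Lambda,\Lambda]$.
\end{thm}

Let $\mathfrak A=\End_{\mathcal S}(\bigoplus_{w\in W}\mathsf B_w)$, viewed as an $R$-algebra through the right action. The next lemma is contained in \cite{EL}, and we include a short proof.

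\begin{lem}\label{EL}
We have $\mathfrak A=[\mathfrak A,\mathfrak A]+\sum_{w\in W}\mathrm{id}_{\mathsf B_w}R$.
\end{lem}

\begin{proof}
The algebra $\mathfrak A$ is non-negatively graded, and its degree zero part is spanned by the $\mathrm{id}_{\mathsf B_w}$. After interchanging left and right, $\mathfrak A/\mathfrak AR_+$ is the algebra $A$ of the trivial parabolic subgroup. By Theorem \ref{lenzing}, every homogeneous element of $\mathfrak A$ of positive degree lies in $[\mathfrak A,\mathfrak A]+\mathfrak AR_+$. Since $R$ is central, the claim follows by induction on the degree.
\end{proof}

Theorem \ref{lenzing} does not apply to $B$, which is self-injective. Nevertheless, we can transfer Lemma \ref{EL} to $B$.

\begin{prop}\label{cocentre}
We have $B=[B,B]+\sum_{x\in\RR}\one_xR$.
\end{prop}

\begin{proof}
The category $\PP$ is equivalent to the category of finitely generated projective $B$-modules. So every endomorphism $f$ of an object of $\PP$ has a Hattori--Stallings trace $\tr(f)\in B/[B,B]$. Let $V\subseteq B/[B,B]$ be the image of $\sum_x\one_xR$. Modulo commutators, $B$ is spanned by the subspaces $\one_yB\one_y$. We therefore fix $y\in\RR$ and $b\in\End_A(\pP(y))$, and we show that $\tr(b)\in V$.

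Lift $b$ to some $F\in\End_{\mathcal S}(\mathsf B_y)$. For a module $M$, let $F_M$ be the induced endomorphism of $\theta_yM$, so that $b=F_{\pP(1)}$. By Proposition \ref{cell} we have $\theta_yM\in\PP$. We can therefore define
$$\tau(M)=\tr(F_M)\in B/[B,B]$$
for every $A$-module $M$.

The functor $\theta_y$ sends short exact sequences to split ones, and $F$ acts compatibly on them. Hence $\tau$ is additive on short exact sequences. It vanishes on $L(x)$ for $x\notin\RR$, by Lemma \ref{theta}. So $\tau$ factors through $\mathcal K$.

By (H1), the Cartan matrix of $A$ is positive definite. The Cartan matrix of $B$ is a principal submatrix of it, and so is invertible over $\mathbb Q$. Thus the classes of the modules in $\PP$ span $\mathcal K$. It follows that $\tr(b)=\tau(\pP(1))$ is a linear combination of elements $\tau(Q)$ with $Q\in\PP$.

Now let $Q\in\PP$. Then $\theta_wQ\in\PP$ for \emph{every} $w\in W$. Hence $F'\mapsto\tr(F'_Q)$ is defined on the whole of $\mathfrak A$, and it vanishes on $[\mathfrak A,\mathfrak A]$. For $z\in R$, it sends $\mathrm{id}_{\mathsf B_w}z$ to $\tr(\mathrm{id}_{\theta_wQ})z$, which lies in $V$. By Lemma \ref{EL}, we have $\tau(Q)\in V$.
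\end{proof}

Let $\DD=\C[\eps]/(\eps^2)$. A self-extension $M$ of $D(y)$ is a free $\DD$-module of rank one, where $\eps$ acts as the composite $M\twoheadrightarrow D(y)\hookrightarrow M$. The action of $B$ is then an algebra homomorphism
$$\rho=\rho_0+\eps\rho_1:B\to\DD.$$
Since $D(y)$ is one-dimensional, $M\mapsto\rho_1$ identifies $\Ext^1_B(D(y),D(y))$ with a space of linear forms on $B$. We define $c(M)\in\h$ by
\begin{equation}\label{cM}
z_M=\langle z,c(M)\rangle\,\eps\qquad\text{for }z\in\h^*.
\end{equation}

\begin{proof}[Proof of Theorem B]
As $\DD$ is commutative, $\rho_1$ vanishes on $[B,B]$. It vanishes on the idempotents $\one_x$, and on $\one_xR$ for $x\neq y$. It also vanishes on $\one_yR_+^2$, because $\rho(\one_yR_+)\subseteq\eps\DD$. By Proposition \ref{cocentre}, the form $\rho_1$ is therefore supported in degree $2$ and is determined by its restriction to $\one_y\h^*$. This restriction is $c(M)$. The remaining statements follow at once.
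\end{proof}

\section{The loop theorem}

We now prove Theorem A. We first attach a polynomial to each simple module. We then attach an element of $\h\otimes\mathcal K$ to each self-extension, and study the action of $W$ on it.

\subsection{The polynomial of a simple module}
Let $\pi\in\Sym^r(\h)$ be the product of the positive coroots of $P$. It spans a copy of the sign representation of $P$. There is therefore a $W$-equivariant map
$$p:\mathcal N\to\Sym^r(\h),\qquad p([\Delta(x)])=\pi\cdot x.$$

\begin{lem}\label{poly}
The map $p$ factors through $\mathcal K$, and $p([D(y)])\neq0$ for every $y\in\RR$.
\end{lem}

\begin{proof}
For $x\notin\RR$, the class $[L(x)]$ is annihilated by $I_r$, by Lemma \ref{theta}. So $p([L(x)])=0$ by Lemma \ref{kill}.

Let $z\in\h^*$ be real, regular and dominant. For $x\in\PW$, the element $x^{-1}$ sends the positive coroots of $P$ to positive coroots. Hence $p([\Delta(x)])(z)=\pi(xz)>0$. It follows that $p([Q])\neq0$ for every non-zero projective module $Q$.

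Take $Q=\theta_{y^{-1}}L(y)$. This is projective by (K1) and Proposition \ref{cell}. It is non-zero because $\Hom_A(\pP(1),Q)=\Hom_A(\pP(y),L(y))$. Thus $p([L(y)])\cdot C_{y^{-1}}=p([Q])\neq0$.
\end{proof}

\subsection{The first-order character}
Let $N$ be an $A$-module equipped with an endomorphism $\eps$ of square zero, and put $H(N)=\ker\eps/\im\eps$. Then $N$ is free over $\DD$ if and only if $H(N)=0$. We say that $N$ is \emph{admissible} if $H(N)e=0$, that is, if $N\one_y$ is free over $\DD$ for every $y\in\RR$. By exactness, $H(\theta_XN)=\theta_XH(N)$. So each $\theta_X$ preserves admissibility, by Lemma \ref{theta}.

\begin{defn}
Let $N$ be admissible and let $f$ be an endomorphism of $N$ commuting with $\eps$. We set
$$\Tr(f)=\sum_{y\in\RR}\tr_\DD(f\mid N\one_y)\,[D(y)]\ \in\ \DD\otimes\mathcal K.$$
Each $z\in\h^*$ acts nilpotently, so $\Tr(z_N)$ is divisible by $\eps$. The \emph{first-order character} $\chi(N)\in\h\otimes\mathcal K$ is defined by
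$$\Tr(z_N)=\eps\,\langle z,\chi(N)\rangle\qquad\text{for }z\in\h^*.$$
\end{defn}

We let $W$ act diagonally, on the right, on $\h\otimes\mathcal K$.

\begin{lem}\label{equiv}
For $N$ admissible and $w\in W$, we have $\chi(\theta_wN)=\chi(N)\cdot C_w$.
\end{lem}

\begin{proof}
Let $s\in S$. We have $(\theta_sN)\one_y=\Hom_A(\theta_s\pP(y),N)$, naturally in $N$. The multiplicity of $\pP(x)$ in $\theta_s\pP(y)$ is $[\theta_sL(x):L(y)]$. Therefore $\Tr(\theta_sf)=\Tr(f)(1+s)$ for any $f$.

The maps $\eta_N$ and $\upsilon_N$ commute with $\eps$, so $\Tr(\eta_N\upsilon_N)=\Tr(\upsilon_N\eta_N)$. Using \eqref{forcing} and $\langle z,\alpha_s^\vee\rangle\alpha_s=z-sz$, we obtain
$$\Tr(z_{\theta_sN})=\Tr\big((sz)_N\big)(1+s)+\Tr\big((z-sz)_N\big)=\Tr(z_N)+\Tr\big((sz)_N\big)s.$$
This says that $\chi(\theta_sN)=\chi(N)(1+s)$.

By iteration, $\chi(\theta_XN)=\chi(N)[X]$ for every Bott--Samelson bimodule $X$, where $[X]\in\C W$ is its class at $v=1$. Both sides are additive in $X$, and the Bott--Samelson bimodules span the split Grothendieck group of $\mathcal S$. The formula therefore holds for $X=\mathsf B_w$.
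\end{proof}

\begin{lem}\label{free}
If $N$ is free over $\DD$, then $\chi(N)=0$.
\end{lem}

\begin{proof}
In this case $a\mapsto\tr_\DD(a\mid N)$ is defined on the whole of $A$, and it vanishes on $[A,A]$. By Theorem \ref{lenzing}, it vanishes on the nilpotent elements $z\one_y$ for $z\in\h^*$.
\end{proof}

\subsection{Proof of Theorem A}
The implication (i)$\Rightarrow$(ii) is trivial, since $\omega\in\RR$.

\smallskip\noindent\textbf{(ii)$\Rightarrow$(iii).}
Suppose that the cover is not $0$-faithful. By \eqref{closed} and Lemma \ref{reduce}, there is a non-split extension
$$0\to L(\omega)\to E\to L(x)\to0\qquad\text{with }x\notin\RR.$$
Its dual $E^\star$ is a non-split extension with head $L(\omega)$ and socle $L(x)$. By (H2) we have $\Ext^2_A(L(\omega),L(\omega))=0$. Hence the map $\Ext^1_A(L(\omega),E)\to\Ext^1_A(L(\omega),L(x))$ is surjective. We obtain a module $N\supset E$ such that $N/L(\omega)\cong E^\star$.

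A homomorphism from $N$ to a simple module must kill $L(\omega)\subset E$, since $E$ is non-split. So it factors through $E^\star$, and $N$ is a quotient of $\pP(\omega)$. Therefore $Ne$ is a two-dimensional quotient of $\one_\omega B$ with both composition factors equal to $D(\omega)$. This is a non-split self-extension of $D(\omega)$.

\smallskip\noindent\textbf{(iii)$\Rightarrow$(iv).}
Suppose that (iv) fails. Lemma \ref{duflo} provides $x\in\PW\setminus\RR$ with $\mu(x,\omega)=1$. By (H1), the algebra $A$ is non-negatively graded with semisimple degree zero part, and $\one_xA\one_\omega$ is non-zero in degree $1$. Hence $\Ext^1_A(L(x),L(\omega))\neq0$. Since $L(\omega)$ is a standard module, \eqref{closed} shows that the cover is not $0$-faithful.

\smallskip\noindent\textbf{(iv)$\Rightarrow$(i).}
By (K2) and Lemma \ref{duflo}, we have $\aaa^*(x)\geq r+2$ for all $x\in\PW\setminus\RR$. Let $M$ be a self-extension of $D(y)$ and put $N=G(M)$. The endomorphism $\eps$ of $M$ induces one of $N$, and $Ne=M$. So $N$ is admissible, and \eqref{cM} gives
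$$\chi(N)=c(M)\otimes[D(y)].$$

Let $w\in W$ satisfy $\aaa^*(w)\leq r+1$. The composition factors of $H(N)$ are labelled outside $\RR$, so $\theta_wH(N)=0$ by Lemma \ref{theta}. Thus $\theta_wN$ is free over $\DD$. Lemmas \ref{equiv} and \ref{free} now give
$$\big(c(M)\otimes[D(y)]\big)\cdot C_w=\chi(\theta_wN)=0.$$

Apply the $W$-equivariant map
$$\h\otimes\mathcal K\to\Sym^{r+1}(\h),\qquad c\otimes\kappa\mapsto c\,p(\kappa).$$
We find that the polynomial $c(M)\,p([D(y)])$ is annihilated by every $C_w$ with $\aaa^*(w)\leq r+1$. By Lemma \ref{kill}, it is zero. The ring $\Sym(\h)$ is a domain and $p([D(y)])\neq0$ by Lemma \ref{poly}, so $c(M)=0$. By Theorem B, the extension $M$ splits.\qed

\section{The classical types}

Let $W$ be of type $A_{n-1}$, $B_n$ or $D_n$. Up to a diagram automorphism, we can write
$$P=P_0\times S_{a_1}\times\dots\times S_{a_k},\qquad a_i\geq1,\qquad m+a_1+\dots+a_k=n.$$
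In type $A$ we have $m=0$ and $P_0$ is trivial. In type $B$, the group $P_0$ has type $B_m$ with $m\geq0$. In type $D$, it has type $D_m$ with $m=0$ or $m\geq2$.

\begin{thm}\label{classical}
The equivalent conditions of Theorem A hold if and only if $a_1,\dots,a_k$ are pairwise distinct and, in addition:
\begin{itemize}
\item in type $B$, each $a_i$ is either odd and less than $2m$, or even and greater than $2m$;
\item in type $D$, each $a_i$ is either even and less than $2m$, or odd and greater than $2m$.
\end{itemize}
\end{thm}

\begin{proof}
We test condition (iv) using the combinatorics of \cite[Sections 4.4--4.6]{Lus84} and \cite[Chapter 6]{GP}. To an irreducible representation $E$ we attach a sequence $z_1\geq z_2\geq\cdots$. In type $A$ this is its partition, padded with zeros. In types $B$ and $D$ it is the list of entries of its symbol. Here a symbol has two rows of distinct entries, of lengths $(N+1,N)$ or $(N,N)$ respectively, for a fixed large $N$. In every case
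$$\aaa(E)=\sum_i(i-1)z_i-\text{constant},$$
where the constant is the value of the sum in rank zero. In type $D$ we induce to the hyperoctahedral group and restrict at the end, which does not change the set of $\aaa$-invariants that occur.

We build $\Ind_P^W(\sgn)$ from the sign representation of $P_0$ by adding the factors $S_{a_j}$ one at a time. By the Pieri rule, adding $S_a$ raises $a$ of the entries by one, in all ways which produce a partition or a symbol. Order equal entries so that the raised ones come first, and let $U$ be the set of raised positions. The new sequence is still weakly decreasing, and $\aaa$ increases by $\sum_{i\in U}(i-1)$.

We call the amount by which this increase exceeds $\binom a2$ the \emph{excess} of the step. The excess is zero exactly when $U=\{1,\dots,a\}$. It is one exactly when $U=\{1,\dots,a-1,a+1\}$, and by our ordering this forces $z_a>z_{a+1}$. Since $\ell(w_P)=\ell(w_{P_0})+\sum_j\binom{a_j}2$, condition (iv) fails exactly when some sequence of steps has total excess one.

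A step of excess zero increases $z_a-z_{a+1}$ by one and leaves the other differences unchanged. We claim that such a step is always available, and that after any number of them a step of excess one is available whenever $z_a>z_{a+1}$. This is clear in type $A$. In types $B$ and $D$, the entries $z_1,z_2,\dots$ of the initial symbol alternate between the two rows, and steps of excess zero can be chosen to preserve this. Both of the above sets $U$ then raise the largest entries of each row, so both produce symbols. This proves the claim.

Hence (iv) holds if and only if the $a_j$ are distinct and $z_{a_j}=z_{a_j+1}$ in the initial sequence for every $j$. In type $A$ the initial sequence is zero. In type $B$ it is
$$N,\,N,\,N-1,\,N-1,\ \dots,\ N-m+1,\,N-m+1,\ N-m,\ N-m-1,\,N-m-1,\ \dots$$
with its single unpaired entry in position $2m+1$. In type $D$ the entries again occur in equal pairs, apart from unpaired entries in positions $1$ and $2m$ when $m\geq2$. Reading off the positions $i$ with $z_i=z_{i+1}$ gives the result.
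\end{proof}

For $(S_{m+n},S_m\times S_n)$ we recover the characteristic zero case of the condition $m\neq n$ from \cite{arc}. For $(D_n,A_{n-1})$ the symmetric algebra is loop-free exactly when $n$ is odd, and for $(B_n,A_{n-1})$ exactly when $n$ is even.

\section{Truncated arc algebras and the generalised Kleshchev--Martin conjecture}

Let $\Bbbk$ be any field and $(W,P)=(S_5,S_2\times S_3)$. We use the conventions of \cite{arc}. The set $\PW$ consists of the partitions contained in $(2,2,2)$, ordered by inclusion. The idempotents of reduced words are primitive, and the basic algebra of the Hecke category is $K=K^2_3$ \cite{BDHN,BDHS}.

We recall the following from \cite{BS1,BS2}. The algebra $K$ has a basis of oriented circle diagrams and is generated in degrees $0$ and $1$. The module $L(\mu)$ occurs in $\Delta(\lambda)$ if and only if $\underline\mu\lambda$ is oriented. It then occurs once, in degree equal to the number of clockwise cups. The \emph{regular} partitions are the following five, listed with their weights and the end points of their cups:
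$$\begin{array}{c|ccccc}
&\nu_1&\nu_2&\nu_3&\nu_4&\nu_5\\ \hline
\text{partition}&(2,1)&(2,2)&(2,1,1)&(2,2,1)&(2,2,2)\\
\text{weight}&{\vee}{\wedge}{\vee}{\wedge}{\vee}&{\vee}{\vee}{\wedge}{\wedge}{\vee}&{\vee}{\wedge}{\vee}{\vee}{\wedge}&{\vee}{\vee}{\wedge}{\vee}{\wedge}&{\vee}{\vee}{\vee}{\wedge}{\wedge}\\
\text{cups}&12,\,34&14,\,23&12,\,45&23,\,45&25,\,34
\end{array}$$
Each $\pP(\nu_i)$ is the injective hull of $L(\nu_i)$. These five vertices cut out the symmetric algebra $H^2_3$, and $K$ is a cover of it.

We take $x=(2)$ and $w=\nu_4$. The two algebras in the conjecture are then
$$A'=fKf,\qquad B'=e'Ke',\qquad\text{where }f=1-\one_{\nu_5}\text{ and }e'=\one_{\nu_1}+\dots+\one_{\nu_4}.$$
The algebra $A'$ is quasi-hereditary with standard modules $\Delta(\lambda)f$. The algebra $B'$ is an idempotent truncation of $H^2_3$, and so is symmetric.

\begin{proof}[Proof of Theorem C]
\textbf{The algebra $B'$ is loop-free.}
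The algebra $\one_{\nu_i}K\one_{\nu_i}$ is generated by two commuting elements of degree $2$ and square zero, one for each cup $ab$. We denote them by $X_{ab}$; this is the diagram in which only the circle through $a$ and $b$ is clockwise.

Consider a path $\nu_i\to\nu_j\to\nu_i$ formed by two diagrams of degree $1$. By the surgery rules, it equals the sum of the two generators if passing to $\nu_j$ changes both cups. It equals $X_{ab}$ if passing to $\nu_j$ changes the cup $ab$ and the ray. We obtain:
$$\begin{array}{c|l}
\nu_1&X_{12}+X_{34}\ \text{ via }\nu_2,\qquad X_{34}\ \text{ via }\nu_3,\qquad X_{12}\ \text{ via }\nu_5\\
\nu_2&X_{14}+X_{23}\ \text{ via }\nu_1,\qquad X_{14}\ \text{ via }\nu_4\\
\nu_3&X_{45}\ \text{ via }\nu_1,\qquad X_{12}\ \text{ via }\nu_4\\
\nu_4&X_{45}\ \text{ via }\nu_2,\qquad X_{23}\ \text{ via }\nu_3.
\end{array}$$
At each of $\nu_1,\dots,\nu_4$, the paths which avoid $\nu_5$ already span the degree $2$ part. Hence the radical of $\one_{\nu_i}B'\one_{\nu_i}$ lies in the square of the radical of $B'$, and there are no loops.

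\smallskip\noindent\textbf{The algebra $A'$ is a cover of $B'$.}
For $i\leq4$, the module $\pP(\nu_i)f$ is the injective hull of $L(\nu_i)$ over $A'$. By \eqref{closed}, it suffices to present each $\pP(\lambda)f$, for $\lambda$ non-regular, as the kernel of a map between sums of these four modules. Since $K$ is a cover of $H^2_3$, there is an exact sequence
$$0\to\pP(\lambda)\to J^0\to J^1,$$
in which $J^0$ is the injective hull and $J^0,J^1$ are sums of the modules $\pP(\nu_1),\dots,\pP(\nu_5)$.

We claim that $\pP(\nu_5)$ does not occur in $J^0$. The standard modules containing $L(\nu_5)$ are those labelled by $\nu_5$, $\nu_4$, $\nu_1$ and $(2)$. So the only non-regular $\lambda$ with $\one_\lambda K\one_{\nu_5}\neq0$ is $\lambda=(2)$, and this space is one-dimensional. Let $g$ be the diagram of degree $1$ from $(2)$ to $\nu_1$, which has an anti-clockwise circle through $1$ and $2$. Then the path $(2)\to\nu_1\to\nu_5\to\nu_1$ equals $gX_{12}\neq0$. Hence $\one_{(2)}K\one_{\nu_5}$ does not lie in the socle of $\pP((2))$, which proves the claim.

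Next suppose that $L(\mu)$ lies in the socle of the $A'$-module $\pP(\nu_5)f$. It generates a $K$-submodule of $\pP(\nu_5)$ with head $L(\mu)$, whose radical is non-zero and involves only $L(\nu_5)$. So $\Ext^1_K(L(\mu),L(\nu_5))\neq0$, and therefore $\mu\in\{\nu_1,\nu_4\}$. Thus $\pP(\nu_5)f$, and with it $J^1f$, embeds in a sum of the four modules $\pP(\nu_i)f$. The exact sequence $0\to\pP(\lambda)f\to J^0f\to J^1f$ now gives the required presentation.

\smallskip\noindent\textbf{The cover is not $0$-faithful.}
The partitions $(2)$ and $(1,1)$ have weights ${\vee}{\wedge}{\wedge}{\vee}{\vee}$ and ${\wedge}{\vee}{\vee}{\wedge}{\vee}$. Their standard modules have the following grading layers, in degrees $0$, $1$ and $2$:
\begin{align*}
\Delta((2))&:\quad L((2))\ \big|\ L(\nu_1)\ \big|\ L(\nu_5),\\
\Delta((1,1))&:\quad L((1,1))\ \big|\ L((1,1,1))\oplus L(\nu_1)\ \big|\ L(\nu_3).
\end{align*}
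Therefore $\Delta((2))e'$ is the simple $B'$-module labelled by $\nu_1$, and this is a quotient of $\Delta((1,1))e'$. On the other hand $\Hom_{A'}(\Delta((1,1))f,\Delta((2))f)=0$, because $L((1,1))$ does not occur in $\Delta((2))$. So the Schur functor is not full on standard modules.
\end{proof}

\begin{rmk}
Theorem C refutes the implication from loop-freeness to $0$-faithfulness. In Theorem A, that implication rests on Lemma \ref{reduce}, and so on having all of the functors $\theta_s$ available. A Bruhat truncation does not admit all of them.

The opposite implication, from $0$-faithfulness to loop-freeness, is the analogue of the classical Kleshchev--Martin conjecture. We have proved it for the full regular Hecke category of a finite Coxeter group in characteristic zero. We do not decide it for general truncations, for infinite Coxeter groups, for singular Hecke categories, or in positive characteristic.
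\end{rmk}

\end{document}
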